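\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inv}{^{-1}}
\newcommand{\cyc}{\langle t\rangle}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Dist}{Dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Quasi-parabolic structures detect exponential distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an arbitrary finitely generated group $G$, we determine which pseudocharacters come from quasi-parabolic actions on Gromov hyperbolic spaces: exactly those whose half-spaces are coarsely disconnected or exponentially distorted. The actions with a given Busemann pseudocharacter are all dominated by members of one canonical chain of hyperbolic structures. These structures compute the exponential distortion rate of every finitely generated coabelian subgroup, and the growth rate of every automorphism of a finitely generated group. We deduce that a finitely generated amenable group has a non-elementary hyperbolic structure if and only if its commutator subgroup is infinitely generated or exponentially distorted. We also show that a finitely generated elementary amenable group virtually has such a structure unless it is virtually nilpotent.
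\end{abstract}

\maketitle

\section{Introduction}

The cobounded actions of a group $G$ on Gromov hyperbolic spaces, taken up to coarsely equivariant quasi-isometry, form the poset $\mathcal H(G)$ of \textit{hyperbolic structures} of Abbott--Balasubramanya--Osin \cite{ABO}. A non-elementary structure which fixes a point at infinity is called \textit{quasi-parabolic}. For amenable groups there are no other non-elementary structures. Such an action has a \textit{Busemann pseudocharacter} $q:G\to\R$, which records how far each element translates toward the fixed point. We write $\Pp_q(G)\subset\mathcal H(G)$ for the structures which fix a point at infinity with Busemann pseudocharacter a positive multiple of $q$.

These posets have been computed for several families of metabelian groups \cite{AR,ABR1,ABR2}, using the confining subsets of Caprace--Cornulier--Monod--Tessera \cite{CCMT}. Caplinger \cite{Cap} found a geometric reason for the shape of many of the answers. If $G$ acts geometrically and positively on a horocyclic product $X\bowtie Y$ with height character $h$, then the nontrivial structures lie in two branches $\Pp_h(G)$ and $\Pp_{-h}(G)$, whose maximum elements are the actions on the two factors.

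A general group comes with no factors. This leaves two basic questions: which $q$ come from quasi-parabolic actions at all, and what takes the place of $X$ and $Y$? We answer both for every finitely generated group.

Fix a finite symmetric generating set $S$, with word length $|\cdot|$. For $r\ge0$, let $\Delta_r(n)\in[0,\infty]$ be the least $\ell$ such that any two points of the half-space $\{q\le 0\}$ at distance at most $n$ are joined by a path of length at most $\ell$ with all vertices in $\{q\le r\}$.

\begin{theorem}\label{thm:main}
Let $G$ be a finitely generated group and let $q$ be a nonzero pseudocharacter of $G$. There are hyperbolic structures $X_\eps(q)\in\Pp_q(G)$, for $\eps>0$, and a number $\theta(q)\in[0,\infty]$ with the following properties.
\begin{enumerate}
\item If $\eps'\le\eps$, then $X_\eps(q)\preceq X_{\eps'}(q)$. Every element of $\Pp_q(G)$ is dominated by some $X_\eps(q)$. In particular, $\Pp_q(G)$ has a maximum if and only if $X_\eps(q)$ is independent of $\eps$ for small $\eps$.
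\item The structure $X_\eps(q)$ is quasi-parabolic for $\eps\le\theta(q)$ and lineal for $\eps>\theta(q)$. For every sufficiently large $r$, the function $\Delta_r$ grows subexponentially if $\theta(q)=0$, grows exponentially if $0<\theta(q)<\infty$, and is eventually infinite if $\theta(q)=\infty$. In particular, $\Pp_q(G)$ contains a quasi-parabolic structure if and only if $\Delta_r$ is not subexponential.
\item Let $(G',q')$ be another such pair, and let $f:G\to G'$ be a quasi-isometry with $q'\circ f-q$ bounded. Then $f$ is a quasi-isometry $X_\eps(q)\to X_\eps(q')$ for every $\eps$. Thus $\theta(q)=\theta(q')$, and $\Pp_q(G)$ has a maximum if and only if $\Pp_{q'}(G')$ does.
\end{enumerate}
\end{theorem}

For a character $\chi\in\Hom(G,\R)$, coarse connectedness of the half-space is, up to sign, the condition defining the Bieri--Neumann--Strebel invariant \cite{BNS}. Brown \cite{Brown} showed that its failure is detected by actions on $\R$-trees, and Heuer--Kielak \cite{HK} studied a version of the invariant for pseudocharacters. Theorem \ref{thm:main} says that replacing trees by hyperbolic spaces replaces disconnectedness by exponential distortion.

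The main theorem of \cite{BNS} decides which subgroups containing $[G,G]$ are finitely generated. Our second theorem is its metric counterpart. Define the \textit{amoeba} of $G$ to be
\[
\A(G)=\{\chi\in\Hom(G,\R)\setminus\{0\}\mid\theta(\chi)\ge1\}.
\]
We will see that a nonzero $\chi$ lies in $\A(G)$ exactly when $G$ acts without a global fixed point on a complete metric space, with each $g$ scaling distances by $e^{\chi(g)}$. Also, $\Pp_\chi(G)$ contains a quasi-parabolic structure exactly when the open ray through $\chi$ meets $\A(G)$. The name is suggested by actions on $\mathbb C$, and by the relation between amoebas and the sets of valuations studied by Bieri--Groves \cite{BG}.

For a normal subgroup $N$, set $\A_N(G)=\{\chi\in\A(G)\mid\chi(N)=0\}$. If $N$ has a finite generating set $S_N$, define the \textit{growth rate} of $g\in G$ on $N$ and the \textit{distortion} of $N$ by
\[
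\lambda(g|N)=\lim_{n\to\infty}\Big(1+\max_{k\in S_N}|g^nkg^{-n}|_N\Big)^{1/n},\qquad
\Dist_N(n)=1+\max\{|k|_N \mid k\in N,\ |k|\le n\}.
\]
Write $\|\chi\|=\max_{s\in S}\chi(s)$.

\begin{theorem}\label{thm:amoeba}
Let $G$ be finitely generated, and let $N$ be a normal subgroup with $G/N$ nilpotent. Then $N$ is finitely generated if and only if $\A_N(G)$ is bounded. In that case,
\[
\log\lambda(g|N)=\max\{\chi(g)\mid\chi\in\A_N(G)\cup\{0\}\}\qquad\text{for every }g\in G.
\]
If in addition $G/N$ is abelian, then
\[
\lim_{n\to\infty}\frac1n\log\Dist_N(n)=\frac12\max\{\|\chi\| \mid \chi\in\A_N(G)\cup\{0\}\}.
\]
\end{theorem}

For abelian quotients, the criterion for finite generation is a reformulation of \cite{BNS}. The two formulas say that exponential growth and exponential distortion always come from a hyperbolic structure. This is familiar from the eigenlines of an Anosov matrix, and from the trees dual to the foliations of a pseudo-Anosov map. For hyperbolic $N$, Paulin \cite{Paulin} constructed $\R$-trees on which amenable groups of outer automorphisms act by homotheties. In Theorem \ref{thm:amoeba} there is no hypothesis on the geometry of $N$.

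We obtain a complete description of the finitely generated amenable groups that have a non-elementary hyperbolic structure.

\begin{theorem}\label{thm:amenable}
Let $G$ be a finitely generated amenable group.
\begin{enumerate}
\item $G$ has a quasi-parabolic structure if and only if $[G,G]$ is not finitely generated or is exponentially distorted.
\item If $G$ is elementary amenable, then exactly one of the following holds: $G$ is virtually nilpotent, or some finite index subgroup of $G$ has a quasi-parabolic structure.
\end{enumerate}
\end{theorem}

For solvable groups, Part 2 is \cite[Proposition 3.7]{BFG}, where it is deduced from a theorem of Groves on metabelian quotients. Since a quasi-parabolic action produces a free subsemigroup \cite[Lemma 3.3]{CCMT}, Part 2 is a geometric strengthening of Chou's alternative \cite{Chou}. The results also apply well outside the amenable setting.

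\begin{corollary}\label{cor:apps}
Let $G$ be finitely generated.
\begin{enumerate}
\item Suppose $\chi:G\to\Z$ has finitely generated kernel $N$, and $\chi(t)=1$. Then $\log\lambda(t|N)=\theta(\chi)$. If $\lambda(t|N)>1$, then $G$ has a quasi-parabolic structure in $\Pp_\chi(G)$ and has uniform exponential growth.
\item The function $\theta$ is upper semicontinuous and homogeneous of degree $-1$ on $\Hom(G,\R)\setminus\{0\}$.
\item If $G$ has no free subsemigroup of rank two, then $[G,G]$ is finitely generated and subexponentially distorted.
\item If $G$ is non-elementary hyperbolic, then $\Pp_q(G)$ contains a quasi-parabolic structure for every nonzero pseudocharacter $q$.
\end{enumerate}
\end{corollary}

By Parts 1 and 2, the growth rates of the monodromies of all algebraic fibrations of any group are governed by one semicontinuous function. Fried \cite{Fried} and Dowdall--Kapovich--Leininger \cite{DKL} constructed continuous functions of this kind for hyperbolic $3$-manifold groups and free-by-cyclic groups. Continuity fails in general (Example \ref{ex:sol}). The finite generation in Part 3 goes back to Milnor and Rosset \cite{Rosset}.

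We do not give an algebraic criterion for the chain $X_\eps(q)$ to stabilize. By \cite{Cap}, it does for the groups acting on horocyclic products considered there. For $\Z\wr\Z$ it does not (Example \ref{ex:wreath}).

\vspace{.3cm}

\noindent\textbf{Proof outline.} We rescale the Cayley graph of $G$ by the conformal factor $e^{\eps q}$, in the manner of Floyd \cite{Floyd} and Bonk--Heinonen--Koskela \cite{BHK}. The rescaled graph plays the role of the Euclidean upper half-space, and $X_\eps(q)$ is the associated hyperbolic metric. Frink's chain lemma \cite{Frink} shows that any other structure in $\Pp_q(G)$ is dominated by $X_\eps(q)$ once $\eps$ is small.

If $X_\eps(q)$ is lineal, then each edge can be traded for a lower path of smaller rescaled length. This is a quantitative form of the pushing argument of \cite{BNS}. Pushing in one direction bounds the distortion of a half-space. Pushing in all directions at once builds a retraction of $G$ onto a coabelian subgroup, with local Lipschitz constants controlled by the support function of the amoeba.

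\vspace{.3cm}

\noindent\textbf{Organization of the paper.} Section 2 collects background. Parts 1 and 3 of Theorem \ref{thm:main} are proved in Section 3, and Part 2 in Section 4. Section 5 contains the proof of Theorem \ref{thm:amoeba}. The applications and examples are in Section 6.

\section{Hyperbolic structures and pseudocharacters}

\subsection{Hyperbolic structures}

We follow \cite{ABO}. Hyperbolic spaces are geodesic, and actions on them are isometric. Given cobounded actions of $G$ on $Z$ and $W$, with basepoints $o$ and $o'$, we say $W$ \textit{dominates} $Z$, and write $Z\preceq W$, if there is a constant $A$ with
\[
d_Z(xo,yo)\le A\,d_W(xo',yo')+A\qquad\text{for all }x,y\in G.
\]
Two actions define the same hyperbolic structure if each dominates the other. A structure which fixes a point at infinity and has a hyperbolic element is \textit{lineal} if the space is quasi-isometric to $\R$, and \textit{quasi-parabolic} otherwise.

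We will recognize hyperbolic graphs by the following criterion of Masur--Schleimer and Bowditch.

\begin{proposition}[{\cite[Proposition 3.1]{Bow}}]\label{prop:guess}
Let $\Gamma$ be a connected graph and let $K\ge0$. Suppose each pair of vertices $x,y$ lies in a connected subgraph $\eta(x,y)$ such that
\begin{enumerate}
\item $\eta(x,y)$ has diameter at most $K$ whenever $d(x,y)\le1$, and
\item $\eta(x,y)$ lies in the $K$-neighborhood of $\eta(x,z)\cup\eta(z,y)$ for all $x,y,z$.
\end{enumerate}
Then $\Gamma$ is hyperbolic.
\end{proposition}

\subsection{Busemann pseudocharacters}

A \textit{pseudocharacter} with defect at most $D$ is a function $q:G\to\R$ satisfying $q(g^n)=nq(g)$ and $|q(gh)-q(g)-q(h)|\le D$ for all $g,h\in G$ and $n\in\Z$. Pseudocharacters are conjugation invariant, bounded ones vanish, and on an amenable group they are all homomorphisms.

Let $G$ act on a hyperbolic space $Z$, fixing $\xi\in\partial Z$. Choose a basepoint $o$, a sequence $z_n\to\xi$ and a nonprincipal ultrafilter $\omega$. The associated \textit{height function} is the $1$-Lipschitz function
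\[
h(z)=\lim_\omega\big(d(o,z_n)-d(z,z_n)\big).
\]

\begin{proposition}[{\cite[Section 4]{Man}, \cite[Proposition 3.7 and Lemma 3.8]{CCMT}}]\label{prop:busemann}
There is a pseudocharacter $\beta$, independent of these choices, such that $h(go)-\beta(g)$ is bounded on $G$. An element $g$ is hyperbolic with attracting point $\xi$ if and only if $\beta(g)>0$.
\end{proposition}

This $\beta$ is the Busemann pseudocharacter. We let $\Pp_q(G)$ be the set of structures with a representative for which $\beta$ is a positive multiple of $q$. Every quasi-parabolic structure lies in $\Pp_q(G)$ for some $q\neq0$.

The quantity $\frac12(d(z,w)+h(z)+h(w))$ is the $\omega$-limit of $d(o,z_n)-(z,w)_{z_n}$, where $(z,w)_{z_n}$ is the Gromov product. Thus Gromov's inequality and Proposition \ref{prop:busemann} give a constant $K$ such that the function $M(x,y)=\frac12\big(d(xo,yo)+\beta(x)+\beta(y)\big)$ satisfies
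\begin{equation}\label{eq:ultra}
M(x,z)\le\max\{M(x,y),M(y,z)\}+K\qquad\text{for all }x,y,z\in G.
\end{equation}

A \textit{slab} is a subset of $G$ of the form $\{|q|\le r\}$.

\begin{lemma}\label{lem:slab}
A structure $Z\in\Pp_q(G)$ is lineal if and only if every slab has bounded image under the orbit map. In particular, an element of $\Pp_q(G)$ which dominates a quasi-parabolic element of $\Pp_q(G)$ is quasi-parabolic.
\end{lemma}

\begin{proof}
Choose $t$ with $q(t)>0$, so that $\cyc o$ is a quasi-geodesic. Every element of $G$ has the form $t^kx$ with $x$ in one fixed slab. If slabs are bounded, then $\cyc o$ is coarsely dense and $Z$ is lineal.

Conversely, if $Z$ is lineal, then $\cyc o$ is coarsely dense, so each $xo$ is uniformly close to some $t^ko$. Comparing heights shows that $q(x)-kq(t)$ is uniformly bounded. Hence $k$ is bounded as $x$ ranges over a slab.
\end{proof}

\section{A cofinal chain of hyperbolic structures}

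In this section and the next, $q$ is a nonzero pseudocharacter with defect at most $D$. Choose $t\in G$ with $\tau:=q(t)>0$, and enlarge $S$ so that $t\in S$. Set $L=D+\max_{s\in S}|q(s)|$, so that $q$ is $L$-Lipschitz on $\Cay(G,S)$. Paths and edges are those of $\Cay(G,S)$ unless stated otherwise.

\subsection{The construction}

Fix $\eps>0$ and put $\kappa=(\log2)/\eps$. Implicit constants may depend on $G,S,q,t$ and $\eps$.

\begin{definition}
The \textit{weight} of a path with vertices $x_0,\dots,x_n$, where $n\geq 0$, is $\sum_{i=0}^ne^{\eps q(x_i)}$. Let $d_\eps(x,y)$ be the infimum of the weights of paths from $x$ to $y$, and set
\[
m_\eps(x,y)=\frac1\eps\log d_\eps(x,y),\qquad\rho_\eps(x,y)=2m_\eps(x,y)-q(x)-q(y).
\]
\end{definition}

The function $d_\eps$ is symmetric and satisfies the triangle inequality, but $d_\eps(x,x)=e^{\eps q(x)}$. One should think of $m=m_\eps$ as the greatest height reached by a geodesic, and of $\rho=\rho_\eps$ as its length.

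\begin{lemma}\label{lem:basic}
Let $C_0=e^{\eps D}/(1-e^{-\eps\tau})$. For all $g,x,y,z\in G$ and $k\ge0$:
\begin{enumerate}
\item $m(x,y)\ge\max\{q(x),q(y)\}$, and so $\rho(x,y)\ge|q(x)-q(y)|$.
\item $m(x,z)\le\max\{m(x,y),m(y,z)\}+\kappa$, and so $\rho(x,z)\le\rho(x,y)+\rho(y,z)+2\kappa$.
\item $|m(gx,gy)-m(x,y)-q(g)|\le D$, and so $|\rho(gx,gy)-\rho(x,y)|\le4D$.
\item The path $x,xt\inv,\dots,xt^{-k}$ lies in $\{q\le q(x)+D\}$ and has weight at most $C_0e^{\eps q(x)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A path contains its endpoints, which gives (1). The first half of (2) follows from the triangle inequality for $d_\eps$. If, say, $m(x,z)\le m(x,y)+\kappa$, then $\rho(x,z)\le\rho(x,y)+q(y)-q(z)+2\kappa$, and the second half follows from (1). Left translation by $g$ changes the value of $q$ at each vertex by $q(g)$, up to an error of $D$. This gives (3). For (4), use $q(xt^{-j})\le q(x)-j\tau+D$ and sum the geometric series.
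\end{proof}

For $x\in G$ and $a\ge q(x)$, set
\[
x_a=xt^{\lfloor(a-q(x))/\tau\rfloor}.
\]
Then $q(x_a)=a+O(1)$, and $m(x,x_a)\le a+O(1)$ by Lemma \ref{lem:basic}(4). If $a\ge m(x,y)$, then Lemma \ref{lem:basic}(2) gives $m(x_a,y_a)\le a+O(1)$, so that $\rho(x_a,y_a)=O(1)$. We may therefore choose $R$ so large that
\[
T=\{g\in G\mid\rho(1,g)\le R\ \text{ or }\ \rho(1,g\inv)\le R\}
\]
contains $S$ and the word metric $d_T$ satisfies
\begin{equation}\label{eq:merge}
d_T(x_a,y_a)\le1\qquad\text{whenever }a\ge m(x,y).
\end{equation}
We define $X_\eps(q)=\Cay(G,T)$.

Let $\eta(x,y)$ be the path in $X_\eps(q)$ which follows $t$-edges from $x$ to $x_{m(x,y)}$, crosses to $y_{m(x,y)}$, and follows $t\inv$-edges to $y$. Its length is at most $\rho(x,y)/\tau+1$. Together with Lemma \ref{lem:basic}(2) and (3), this shows
\begin{equation}\label{eq:compare}
\frac{\rho(x,y)}{R+4D+2\kappa}\le d_T(x,y)\le\frac{\rho(x,y)}\tau+1.
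\end{equation}

\begin{proposition}\label{prop:hyperbolic}
The graph $X_\eps(q)$ is hyperbolic and represents an element of $\Pp_q(G)$.
\end{proposition}

\begin{proof}
We apply Proposition \ref{prop:guess} to the paths $\eta(x,y)$. The first condition follows from \eqref{eq:compare}. For the second, by symmetry it suffices to consider a vertex $x_a$ with $q(x)\le a\le m(x,y)$. If $a\le m(x,z)+\kappa$, then $x_a$ is within $\kappa/\tau+1$ of $\eta(x,z)$. Otherwise, Lemma \ref{lem:basic}(2) gives $m(x,z)<a\le m(z,y)+\kappa$. Then $d_T(x_a,z_a)\le1$ by \eqref{eq:merge}, and $z_a$ is within $\kappa/\tau+1$ of $\eta(z,y)$. So $X_\eps(q)$ is hyperbolic.

Since $\rho(1,t^k)\ge k\tau$, the element $t$ is hyperbolic. Let $\xi$ be its attracting point. If $|q(x)|\le r$, then \eqref{eq:merge} gives
\[
d_T(xt^k,t^k)\le r/\tau+2\qquad\text{for all large }k.
\]
Hence $G$ fixes $\xi$. Since $d_T(x,xt^k)=d_T(1,t^k)$, the same inequality shows that the height function defined by the sequence $t^k$ is bounded on each slab. So is the Busemann pseudocharacter $\beta$.

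Any $x\in G$ can be written as $x't^k$, with $k=\lfloor q(x)/\tau\rfloor$ and $x'$ in a fixed slab. Thus $\beta-(\beta(t)/\tau)q$ is a bounded pseudocharacter, and hence zero. Finally, $\beta(t)>0$ by Proposition \ref{prop:busemann}.
\end{proof}

\subsection{Domination}

\begin{proof}[Proof of Part 1 of Theorem \ref{thm:main}]
For positive numbers $b_i$, the expression $(\sum b_i^\eps)^{1/\eps}$ is non-increasing in $\eps$. Thus $\rho_\eps\le\rho_{\eps'}$ when $\eps'\le\eps$, and \eqref{eq:compare} gives $X_\eps(q)\preceq X_{\eps'}(q)$.

Now let $Z\in\Pp_q(G)$, with its metric rescaled so that $\beta=q$. Let $M$ and $K$ be as in \eqref{eq:ultra}, and choose $\eps$ with $e^{2\eps K}\le2$. We claim that every path $x_0,\dots,x_n$ with $n\ge1$ satisfies
\[
e^{\eps M(x_0,x_n)}\le2\Sigma,\qquad\text{where }\Sigma=\sum_{i<n}e^{\eps M(x_i,x_{i+1})}.
\]
This is Frink's lemma, and we recall the induction on $n$. Choose $j$ so that the terms with $i<j$ sum to at most $\Sigma/2$, and so do the terms with $i>j$. Split the path into three pieces at $x_j$ and $x_{j+1}$. By induction, $e^{\eps M}$ is at most $\Sigma$ on the endpoints of each nontrivial piece. Applying \eqref{eq:ultra} twice proves the claim.

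Since $S$ is finite, $M(x_i,x_{i+1})\le q(x_i)+O(1)$. The claim therefore gives $M(x,y)\le m_\eps(x,y)+O(1)$, which says that $d_Z(xo,yo)\le\rho_\eps(x,y)+O(1)$. By \eqref{eq:compare}, $Z\preceq X_\eps(q)$.
\end{proof}

\begin{proof}[Proof of Part 3 of Theorem \ref{thm:main}]
Apply $f$ to the vertices of a path, and join consecutive images by geodesics. These geodesics have bounded length and $q'$ is Lipschitz, so there is a constant $A$ with
\begin{equation}\label{eq:qi}
d'_\eps(f(x),f(y))\le A\,d_\eps(x,y).
\end{equation}
The same holds for a quasi-inverse of $f$. By Lemma \ref{lem:basic}(1), moving $x$ and $y$ a bounded distance changes $d_\eps(x,y)$ by a bounded factor. Thus $\rho'_\eps(f(x),f(y))=\rho_\eps(x,y)+O(1)$. By \eqref{eq:compare}, $f$ is a quasi-isometry $X_\eps(q)\to X_\eps(q')$.

The same map $f$ works for every $\eps$. So the set of $\eps$ for which $X_\eps$ is lineal is the same for the two groups, and so is the set of pairs $(\eps,\eps')$ for which $X_\eps=X_{\eps'}$. The remaining assertions follow from Part 1 and the definition of $\theta$ below.
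\end{proof}

Taking $f$ to be the identity shows that the structure $X_\eps(q)$ does not depend on $S$, $t$ or $R$. We define
\[
\theta(q)=\sup\big(\{0\}\cup\{\eps>0\mid X_\eps(q)\text{ is quasi-parabolic}\}\big).
\]

\section{Distortion of half-spaces}

We now decide when $X_\eps(q)$ is lineal. The cosets $x\cyc$ are vertical quasi-geodesics, and we first define a distance between their lower endpoints.

\begin{definition}
The \textit{height} of an edge is the larger of the values of $q$ at its endpoints. An edge of height $a$ has \textit{cost} $e^{\eps a}$. A \textit{chain} from $x\cyc$ to $y\cyc$ is a sequence of edges $(u_1,v_1),\dots,(u_n,v_n)$ with $u_1\in x\cyc$, $u_{i+1}\in v_i\cyc$ and $y\in v_n\cyc$. The empty chain joins each coset to itself. The cost of a chain is the sum of the costs of its edges. We write $\delta_\eps(x,y)$ for the infimum of the costs of chains from $x\cyc$ to $y\cyc$.
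\end{definition}

Then $\delta_\eps$ is a pseudometric on $G/\cyc$. Every path is a chain. Conversely, a chain becomes a path when segments of $t^{\pm1}$-edges are inserted, and Lemma \ref{lem:basic}(4) bounds the weights of these segments. Hence
\begin{equation}\label{eq:chain}
\tfrac12\delta_\eps(x,y)\le d_\eps(x,y)\le C_0\big(2\delta_\eps(x,y)+e^{\eps q(x)}+e^{\eps q(y)}\big).
\end{equation}

\begin{lemma}\label{lem:criterion}
The following are equivalent.
\begin{enumerate}
\item $X_\eps(q)$ is lineal.
\item $\delta_\eps$ vanishes identically.
\item $\delta_\eps(1,s)<e^{-\eps D}$ for every $s\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (1). For fixed $x$ and $y$, the elements $t^nx\inv yt^{-n}$ lie in one slab. By Lemma \ref{lem:slab}, $\rho(xt^{-n},yt^{-n})$ is bounded. So $m(xt^{-n},yt^{-n})\to-\infty$, and $\delta_\eps(x,y)\le2d_\eps(xt^{-n},yt^{-n})\to0$. This proves (2). If (2) holds, then \eqref{eq:chain} shows that $\rho(1,x)$ is bounded on each slab, which gives (1).

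Clearly (2) implies (3). For the converse, set $b=\max_{s\in S}\delta_\eps(1,s)$. Translating chains gives $\delta_\eps(x,xs)\le be^{\eps D}e^{\eps q(x)}$, and $e^{\eps q(x)}$ is at most the cost of the edge $(x,xs)$. Summing along an arbitrary chain yields $\delta_\eps\le be^{\eps D}\delta_\eps$. If $be^{\eps D}<1$, this forces $\delta_\eps=0$.
\end{proof}

\begin{lemma}\label{lem:upper}
If $X_\eps(q)$ is lineal, then $\Delta_D(n)=O(n^2e^{\eps Ln})$.
\end{lemma}

\begin{proof}
For each $s\in S$, choose a chain $c_s$ from $\cyc$ to $s\cyc$ of cost at most $\frac12e^{-\eps D}$. In any chain, an edge $(x,xs)$ may be replaced by the translate $xc_s$, which costs at most half as much. If the old edge had height $a$, then the new edges have heights in $[a-K,a-\kappa]$, where $K$ depends only on $q$ and the chains $c_s$.

Let $x,y\in\{q\le0\}$ be at distance at most $n$, and take a geodesic between them. We may assume that it leaves $\{q\le0\}$. Then its edges have heights in $[-Ln,Ln]$, and its cost is at most $ne^{\eps Ln}$. Replace edges of positive height as above until none remain. This terminates because each replacement lowers heights by at least $\kappa$.

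The final chain has at most $n$ original edges. Each of its other edges has cost at least $e^{-\eps K}$, so there are at most $ne^{\eps(Ln+K)}$ of them. All its edges have heights between $-K-Ln$ and $0$. The segments needed to turn it into a path from $x$ to $y$ therefore have length $O(n)$, and they lie in $\{q\le D\}$ by Lemma \ref{lem:basic}(4).
\end{proof}

Fix an integer $j$ with $j\tau\ge L$. For $s\in S$ and $n\ge 0$, the points
\begin{equation}\label{eq:pair}
t^{-j}\quad\text{and}\quad t^{n-j}st^{-n}
\end{equation}
lie in $\{q\le0\}$ and are at distance at most $2n+1$. Left translation by $t^{j-n}$ turns a path between them in $\{q\le r\}$ into a path from $t^{-n}$ to $st^{-n}$ in $\{q\le r+D-(n-j)\tau\}$.

\begin{lemma}\label{lem:lower}
If $X_\eps(q)$ is quasi-parabolic, then $\Delta_r(2n+1)\ge e^{\eps((n-j)\tau-r-2D)}$ for all $r,n\ge0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:criterion}, some $s\in S$ has $\delta_\eps(1,s)\ge e^{-\eps D}$. A path of length $\ell$ in $\{q\le r\}$ between the points \eqref{eq:pair} translates to a chain from $\cyc$ to $s\cyc$ of cost at most $\ell e^{\eps(r+D-(n-j)\tau)}$. Comparing the two bounds proves the lemma.
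\end{proof}

\begin{proof}[Proof of Part 2 of Theorem \ref{thm:main}]
Condition (3) of Lemma \ref{lem:criterion} is witnessed by finitely many chains, so it is open in $\eps$. Together with Part 1 and Lemma \ref{lem:slab}, this shows that $X_\eps(q)$ is quasi-parabolic exactly when $\eps\le\theta(q)$. Part 1 and Lemma \ref{lem:slab} also show that $\Pp_q(G)$ contains a quasi-parabolic structure exactly when $\theta(q)>0$.

Let $r\ge D$. If $\theta(q)<\infty$, then Lemmas \ref{lem:upper} and \ref{lem:lower} give
\[
\frac\tau2\,\theta(q)\le\liminf_{n\to\infty}\frac{\log\Delta_r(n)}n\le\limsup_{n\to\infty}\frac{\log\Delta_r(n)}n\le L\,\theta(q).
\]
If $\theta(q)=\infty$, take $n$ with $(n-j)\tau>r+2D$ and let $\eps\to\infty$ in Lemma \ref{lem:lower}. This gives $\Delta_r(2n+1)=\infty$.

Finally, for any two finite generating sets there is a constant $C$ such that the corresponding functions satisfy $\Delta_{r+C}(n)\le C\Delta'_r(Cn)$. So our enlargement of $S$ does not affect the conclusion.
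\end{proof}

\section{The amoeba of a group}

In this section $q=\chi$ is a nonzero character, so $D=0$. We may take $t$ to be any element of $S$ with $\chi(t)>0$. We set $\eps=1$ and write $d_\chi,\delta_\chi$ for $d_1,\delta_1$. This loses nothing, since $X_\eps(\chi)=X_1(\eps\chi)$. In particular,
\begin{equation}\label{eq:homog}
\theta(\eps\chi)=\theta(\chi)/\eps.
\end{equation}

\subsection{Actions by similarities}

A \textit{$\chi$-action} is an action of $G$ on a nonempty complete metric space satisfying $d(gy,gz)=e^{\chi(g)}d(y,z)$. By the contraction principle, each $g$ with $\chi(g)\ne0$ then has exactly one fixed point.

\begin{lemma}\label{lem:similar}
A nonzero character $\chi$ lies in $\A(G)$ if and only if $G$ has a $\chi$-action with no global fixed point. The set $\A(G)\cup\{0\}$ is closed. If $\chi\notin\A(G)\cup\{0\}$, then
\begin{equation}\label{eq:short}
d_\chi(u,v)\le\frac{e^{\chi(u)}+e^{\chi(v)}}{1-e^{-\|\chi\|}}\qquad\text{for all }u,v\in G.
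\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:criterion}, $\chi\in\A(G)$ if and only if $\delta_\chi\ne0$. Left translation gives a $\chi$-action on the Hausdorff completion of $(G/\cyc,\delta_\chi)$. The only point fixed by $t$ is the trivial coset, and $G$ moves this point if $\delta_\chi\ne0$.

Conversely, let $p$ be the fixed point of $t$ in any $\chi$-action. Since $d(xp,xsp)=e^{\chi(x)}d(p,sp)$, we have $d(xp,yp)\le\delta_\chi(x,y)\max_{s\in S}d(p,sp)$. So $G$ fixes $p$ if $\delta_\chi=0$.

Condition (3) of Lemma \ref{lem:criterion} and the condition $\chi(t)>0$ are open in $\chi$, which proves closedness. For \eqref{eq:short}, choose $t$ with $\chi(t)=\|\chi\|$ and apply \eqref{eq:chain}.
\end{proof}

\subsection{Abelian quotients}

We now prove Theorem \ref{thm:amoeba} when $G/N$ is abelian. Let $V=(G/N)\otimes\R$, equipped with a Euclidean norm, and let $\pi:G\to V$ be the natural map. We identify $V^*$ with the characters vanishing on $N$. If $V=0$, then $N$ has finite index, so it is finitely generated and undistorted and there is nothing to prove. Assume $V\neq 0$. There are three steps: a lower bound, a way of pushing paths toward $N$, and a retraction onto $N$.

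\vspace{.3cm}

\noindent\textbf{Step 1.} Suppose $N$ is generated by a finite set $S_N$. Let $\chi\in\A_N(G)$ and let $\chi(g)>0$. Take a $\chi$-action with no global fixed point, and let $p$ be the fixed point of $g$.

We claim that $N$ moves $p$. If not, then for each $x\in G$ the point $xp$ is fixed by $N$ and by $xgx\inv\in gN$. It is therefore fixed by $g$, so $xp=p$, a contradiction. Choose $k\in S_N$ with $kp\ne p$. Since $N$ acts by isometries,
\begin{equation}\label{eq:growthlower}
e^{n\chi(g)}d(p,kp)=d(p,g^nkg^{-n}p)\le|g^nkg^{-n}|_N\max_{k'\in S_N}d(p,k'p).
\end{equation}
Thus $\chi(g)\le\log\lambda(g|N)$. Taking $g\in S$ with $\chi(g)=\|\chi\|$ shows that $\A_N(G)$ is bounded. For this $g$ we have $|g^nkg^{-n}|\le 2n+|k|$, so \eqref{eq:growthlower} also gives $\liminf\frac1n\log\Dist_N(n)\ge\|\chi\|/2$.

\vspace{.3cm}

\noindent\textbf{Step 2.} From now on, assume only that $\A_N(G)$ is bounded. Define
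\[
H(v)=\max\{\chi(v)\mid\chi\in\A_N(G)\cup\{0\}\}\qquad(v\in V).
\]
Fix $\alpha>0$. Choose a smooth function $F$ on the unit sphere of $V$ with $H<F\le H+\alpha$, and extend it to $V$ by positive homogeneity of degree one. For $v\ne0$, Euler's identity gives $dF_v(v)=F(v)>H(v)$. So the compact set
\[
\mathcal K=\{dF_v\mid v\ne0\}\subset V^*
\]
is disjoint from $\A(G)\cup\{0\}$.

Let $c>0$ and $c'$ be the minimum and maximum of $\|\chi\|$ on $\mathcal K$. Put $C=2/(1-e^{-c})$, and choose $n$ with
\[
2Ce^{c'+2-cn}\le\tfrac12.
\]
By \eqref{eq:short}, for each $\chi\in\mathcal K$ and all $u,v$ of length at most $n+1$, there is a path from $u$ to $v$ of $\chi$-weight strictly less than $C(e^{\chi(u)}+e^{\chi(v)})$. The same path works for all characters near $\chi$. By compactness, we may take all these paths to lie in one ball $\{|g|\le R\}$.

Set $w(x)=e^{F(\pi x)}\ge1$. If $\pi x\ne0$, let $\chi_x=dF_{\pi x}$. Let $u_x$ be the $n$th power of a generator on which $\chi_x$ takes the value $-\|\chi_x\|$, chosen to depend only on $\pi x$. Since $dF$ is continuous and homogeneous of degree zero, there is $w_0>1$ such that the following hold whenever $w(x)\ge w_0$:
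\begin{enumerate}
\item $w(xg)\le e^{1+\chi_x(g)}w(x)$ for all $|g|\le R$;
\item every neighbor $y$ of $x$ satisfies $\pi y\ne0$ and $\|\chi_y-\chi_x\|\le1/n$.
\end{enumerate}
Call such an $x$ \textit{far}, and call all other points \textit{near}.

Let $x$ be far and let $y=xs$ with $s\in S$. Then $\chi_x(u_x)\le-cn$, and $\chi_x(su_y)\le c'+1-cn$ by (2). Take the path from $u_x$ to $su_y$ chosen above for $\chi_x$, and translate it by $x$. By (1), we obtain a path $z_0,\dots,z_\ell$ from $xu_x$ to $yu_y$ with
\begin{equation}\label{eq:push}
\sum_{i=0}^\ell w(z_i)\le2Ce^{c'+2-cn}w(x)\le\tfrac12w(x).
\end{equation}
In particular, $w(xu_x)\le w(x)/2$.

\vspace{.3cm}

\noindent\textbf{Step 3.} The near points form finitely many cosets of $N$, one of which is $N$ itself. Choose a map $P$ from the near points to $N$ which is equivariant for left multiplication by $N$ and has $P(1)=1$. Extend it to $G$ by the recursion $P(x)=P(xu_x)$ for far $x$. The recursion terminates by \eqref{eq:push}. The resulting map $P:G\to N$ is $N$-equivariant and is the identity on $N$.

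Let $S_N$ be the set of elements $P(x)\inv P(y)$, where $(x,y)$ is an edge with at least one near endpoint. There are finitely many $N$-orbits of such edges, so $S_N$ is finite. We claim that for every edge $(x,y)$, the element $P(x)\inv P(y)$ is a product of at most $w(x)$ elements of $S_N$.

We use induction on $\lfloor\log_2w(x)\rfloor$. The claim is clear if $x$ or $y$ is near. If both are far, then
\[
P(x)\inv P(y)=P(xu_x)\inv P(yu_y)=\prod_{i<\ell}P(z_i)\inv P(z_{i+1}).
\]
By \eqref{eq:push}, the inductive hypothesis applies to every factor, and the total length is at most $w(x)/2$. This proves the claim.

It follows that $S_N$ generates $N$, and that every path $x_0,\dots,x_\ell$ from $1$ to an element $k\in N$ satisfies
\begin{equation}\label{eq:length}
|k|_N\le\sum_{i<\ell}e^{F(\pi x_i)}.
\end{equation}

Fix $g\in G$ and $k\in N$. The path spelling $g^jkg^{-j}$ has length $O(j)$, and its image in $V$ stays uniformly close to the segment from $0$ to $j\pi g$. Since $F$ is Lipschitz, \eqref{eq:length} gives $|g^jkg^{-j}|_N=O(je^{jF(\pi g)})$. Thus $\log\lambda(g|N)\le F(\pi g)$.

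Similarly, if a path from $1$ to $k\in N$ has length at most $j$, then the image in $V$ of each of its vertices is a sum of at most $j/2$ elements of $\pi(S)$. Since $H$ is subadditive, \eqref{eq:length} gives
\[
\limsup_{j\to\infty}\frac1j\log\Dist_N(j)\le\frac12\max_{s\in S}H(\pi s)+O(\alpha).
\]
The left-hand sides of these two bounds do not depend on the generating set of $N$. Letting $\alpha\to0$ and combining with Step 1 proves Theorem \ref{thm:amoeba} for abelian quotients. \qed

\subsection{Nilpotent quotients}

The passage to nilpotent quotients rests on the following lemma.

\begin{lemma}\label{lem:normal}
Let $K$ be a finitely generated normal subgroup of $G$, and let $\chi\in\A(K)$ be invariant under conjugation by $G$. Then there is a constant $C$ such that $\chi(k)\le C|k|$ for all $k\in K$, where $|k|$ is the word length in $G$.
\end{lemma}

\begin{proof}
We form $d_\chi$ and $\delta_\chi$ in $K$. Conjugation by a generator of $G$ is a quasi-isometry of $K$ preserving $\chi$. By \eqref{eq:qi}, there is $A\geq 1$ with $d_\chi(gxg\inv,gyg\inv)\le A^{|g|}d_\chi(x,y)$ for all $g\in G$ and $x,y\in K$.

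Choose $s\in K$ with $\delta_\chi(1,s)>0$, and set $x_n=t^{-n}$ and $y_n=st^{-n}$. By \eqref{eq:chain}, $d_\chi(x_n,y_n)$ is bounded away from zero. Fix $k\in K$. Since $\chi(x_n)$ and $\chi(y_n)$ tend to $-\infty$, both $d_\chi(kx_n,kx_nk\inv)$ and $d_\chi(ky_n,ky_nk\inv)$ tend to zero. Therefore
\[
e^{\chi(k)}d_\chi(x_n,y_n)=d_\chi(kx_n,ky_n)\le A^{|k|}d_\chi(x_n,y_n)+o(1),
\]
and so $\chi(k)\le|k|\log A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:amoeba}]
We use induction on the nilpotency class of $G/N$, which we may assume is at least two. Let $K/N$ be the last nontrivial term of its lower central series. Then $\A_K(G)=\A_N(G)$, and the theorem holds for $K$. If $N$ is finitely generated, then so is $K$, and hence $\A_N(G)$ is bounded.

Conversely, suppose $\A_N(G)$ is bounded, so that $K$ is finitely generated. We claim that $\A_N(K)=\emptyset$. Any $\chi\in\A_N(K)$ is $G$-invariant, because $K/N$ is central in $G/N$. The group $K/N$ is generated by central commutators $[a,b]$, and these satisfy $[a^{\pm n},b^n]\equiv[a,b]^{\pm n^2}$ modulo $N$. Lemma \ref{lem:normal} gives $n^2|\chi([a,b])|=O(n)$. So $\chi=0$, a contradiction. By the abelian case, applied to $K$, the group $N$ is finitely generated.

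Finally, let $g\in G$ and $G_1=\langle K,g\rangle$, so that $G_1/N$ is abelian. Suppose some $\chi\in\A_N(G_1)$ is nonzero on $K$, and take a $\chi$-action of $G_1$ with no global fixed point. Since $\A_N(K)=\emptyset$, the group $K$ fixes a point. This point is unique, so it is fixed by $G_1$, a contradiction. Hence $\A_N(G_1)=\A_K(G_1)$. Applying the abelian case to $N$ and to $K$ inside $G_1$ gives $\lambda(g|N)=\lambda(g|K)$. The formula for $\lambda(g|N)$ now follows from the inductive hypothesis.
\end{proof}

\section{Amenable groups, mapping tori and hyperbolic groups}

\subsection{Amenable groups}

\begin{proof}[Proof of Part 1 of Theorem \ref{thm:amenable}]
Every pseudocharacter of $G$ is a character. By Theorem \ref{thm:main} and \eqref{eq:homog}, $G$ has a quasi-parabolic structure if and only if $\A(G)\ne\emptyset$. Now apply Theorem \ref{thm:amoeba} with $N=[G,G]$.
\end{proof}

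For Part 2 we use the hierarchy from \cite{Osin}, a variant of Chou's. Let $\mathcal E_0$ consist of the trivial group. Let $\mathcal E_{\alpha+1}$ consist of the directed unions of groups in $\mathcal E_\alpha$, together with the groups which have a normal subgroup in $\mathcal E_\alpha$ with finite or abelian quotient. Take unions at limit ordinals. Each $\mathcal E_\alpha$ is closed under subgroups and quotients. The union of all the $\mathcal E_\alpha$ is closed under directed unions, and also under extensions, by induction on the level of the quotient. It is therefore the class of elementary amenable groups.

\begin{proof}[Proof of Part 2 of Theorem \ref{thm:amenable}]
A group with a quasi-parabolic structure contains a free subsemigroup of rank two \cite[Lemma 3.3]{CCMT}, so the two alternatives exclude each other. Suppose that every finite index subgroup of $G$ has empty amoeba. By Lemma \ref{lem:similar}, this property passes to quotients of $G$. We must show that $G$ is virtually nilpotent.

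We first claim that every virtually polycyclic quotient of $G$ is virtually nilpotent. By Malcev's theorem, such a quotient has a polycyclic subgroup $Q$ of finite index with $[Q,Q]$ nilpotent. By Theorem \ref{thm:amoeba}, $[Q,Q]$ is subexponentially distorted in $Q$. The ball of radius $n$ in $Q$ meets polynomially many cosets of $[Q,Q]$. The size of each intersection is bounded by a polynomial in $\Dist_{[Q,Q]}(2n)$. So $Q$ has subexponential growth, and it is virtually nilpotent by Wolf's theorem \cite{Wolf}.

Now let $\alpha$ be the least ordinal for which $G$ has a normal subgroup $N\in\mathcal E_\alpha$ with $G/N$ virtually nilpotent. Such an ordinal exists because we may take $N=G$. Theorem \ref{thm:amoeba}, applied to the preimage of a nilpotent subgroup of finite index in $G/N$, shows that $N$ is finitely generated.

Suppose $\alpha>0$. By minimality and finite generation, $\alpha$ is a successor and $N$ has a normal subgroup $N'\in\mathcal E_{\alpha-1}$ with $N/N'$ finite or abelian. Replace $N'$ by a smaller characteristic subgroup of finite index in $N$ in the first case, and by $[N,N]$ in the second. Then $N'$ is normal in $G$, and $G/N'$ is virtually polycyclic. By the claim, $G/N'$ is virtually nilpotent, which contradicts the minimality of $\alpha$. Thus $\alpha=0$, and $G$ is virtually nilpotent.
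\end{proof}

\subsection{Further applications}

\begin{proof}[Proof of Corollary \ref{cor:apps}]
(1) The characters vanishing on $N$ are the multiples of $\chi$. For $\eps>0$, we have $\eps\chi\in\A(G)$ if and only if $\eps\le\theta(\chi)$. So Theorem \ref{thm:amoeba} gives $\log\lambda(t|N)=\theta(\chi)$.

Suppose $\eps=\theta(\chi)$ is positive. Then $X_\eps(\chi)$ is quasi-parabolic. Take an $\eps\chi$-action with no global fixed point, and an integer $k$ with $e^{-\eps k}\le1/6$. Any symmetric generating set contains an element $u$ with $\chi(u)\le-1$, and an element $v$ which moves the fixed point $p$ of $u$. Put $b=d(p,vp)$. The elements $u^k$ and $vu^kv\inv$ map the ball $B(p,2b)$ into its disjoint subsets $B(p,b/3)$ and $B(vp,b/2)$. They therefore generate a free semigroup. So the growth rate of $G$ is at least $2^{1/(k+2)}$ for every finite generating set.

(2) Homogeneity is \eqref{eq:homog}. For $a>0$, the set $\{\theta\ge a\}=a\inv\A(G)$ is closed in $\Hom(G,\R)\setminus\{0\}$ by Lemma \ref{lem:similar}.

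(3) By \cite[Lemma 3.3]{CCMT}, $G$ has no quasi-parabolic structure, so $\A(G)=\emptyset$. Apply Theorem \ref{thm:amoeba}.

(4) We use the notation of Section 4. Since $G$ is non-elementary, some $s\in S$ moves the repelling point of $t$ in $\partial G$. Then all geodesics from $t^{-n}$ to $st^{-n}$ meet a fixed ball about $1$. A path in $\{q\le r\}$ between the points \eqref{eq:pair} translates to a path from $t^{-n}$ to $st^{-n}$ in $\{q\le r+D-(n-j)\tau\}$. Since $q$ is Lipschitz, this path avoids a ball about $1$ whose radius grows linearly in $n$. Its length is therefore exponential in $n$ \cite[Proposition III.H.1.6]{BH}. So $\Delta_r$ is not subexponential, and Theorem \ref{thm:main} applies.
\end{proof}

\subsection{Two examples}

\begin{example}[The chain need not stabilize]\label{ex:wreath}
Let $G=\Z\wr\Z=\langle a\rangle\wr\cyc$, with $\chi(t)=1$ and $\chi(a)=0$. Fix $\eps>0$ and set $g_n=t^{-n}a^{\lfloor e^{\eps n}\rfloor}t^n$. The paths spelling these words have bounded weight, so the $g_n$ form a bounded subset of $X_\eps(\chi)$.

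Let $G$ act on the upper half-plane by $a(z)=z+1$ and $t(z)=e^{\eps/2}z$. This action lies in $\Pp_\chi(G)$, and $g_n$ acts as a horizontal translation by $e^{-\eps n/2}\lfloor e^{\eps n}\rfloor\to\infty$. So it is not dominated by $X_\eps(\chi)$. By Theorem \ref{thm:main}, $\Pp_\chi(G)$ has no maximum.
\end{example}

\begin{example}[$\theta$ need not be continuous]\label{ex:sol}
Let $G=(\Z^2\rtimes_B\Z)\times\Z$ with $B\in\mathrm{SL}_2(\Z)$ Anosov. The height character of the first factor has kernel $\Z^3$ and exponentially growing monodromy, so $\theta$ is positive there. If a surjection $\chi:G\to\Z$ is nonzero on the central factor, then its kernel is finitely generated and a power of its monodromy is inner, so $\theta(\chi)=0$. The rays through such characters are dense in $\Hom(G,\R)$.
\end{example}

\end{document}
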